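\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\nX}{\lVert X\rVert^2}
\newcommand{\SO}{\mathit{SO}}

\title{Quaternionic K\"ahler twists\\ from one structure equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Macia and Swann that
  classifies the quaternionic K\"ahler twists of elementary
  deformations of a hyperK\"ahler metric with a rotating symmetry.
  Existence and uniqueness both follow from one identity between
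  three-forms on the twist bundle.  The argument is the same in all
  dimensions from eight upwards and in all signatures, and it uses
  only exterior calculus and linear algebra.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Haydys~\cite{Haydys} discovered that a hyperK\"ahler manifold with a
circle action rotating its complex structures gives rise to
quaternionic K\"ahler metrics of the same dimension.  This hK/qK
correspondence was studied through twistor spaces by
Hitchin~\cite{Hitchin:hKqK} and by Alexandrov, Persson and
Pioline~\cite{APP}.  In indefinite signature it yields the
supergravity c-map and its one-loop deformation, see \cite{APP} and
Alekseevsky et al.~\cite{ACDM}.

Macia and Swann~\cite{MS} realised the correspondence in two steps.
The metric is first rescaled, by one function along the quaternionic
span of the symmetry and by another orthogonal to it, and is then
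twisted in the sense of~\cite{Swann:twist}.  Their main result,
\cite[Theorem~4.1]{MS}, determines all choices of the two functions
and of the twist data for which the outcome is quaternionic K\"ahler.
In dimensions twelve and higher, their proof uses Swann's
characterisation of quaternionic K\"ahler manifolds by a closed
four-form.  The derivative of that form is split into types and
analysed with the help of a Lefschetz-type theorem of Bonan.
Dimension eight receives a second proof, based on local two-forms.
Both cases finish by integrating for the twist function and solving a
differential equation that expresses closure of the curvature form.
Dyckmanns and Vaughan~\cite{DV} later gave a concise proof of the
existence half, and Cort\'es, Saha and Thung~\cite{CST} computed the
Levi-Civita connection and curvature of the resulting metrics.  We
know of no other proof of uniqueness.

The purpose of this note is to prove the whole theorem by one short
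argument.  On the twist bundle, the unknown twist data enter the
Hermitian forms only through a single one-form~$\zeta$.  For
\emph{arbitrary} data we write down a candidate for the
$\SO(3)$-connection and compute exactly how it fails to satisfy the
quaternionic K\"ahler structure equation.  The failure is measured by
three forms $\psi$, $\rho$ and~$H$, and their vanishing is a
restatement of the formulae of Macia and Swann.  This gives existence.
Evaluating the same identity on a few vectors shows that no other
connection is possible, and one exterior derivative then gives
uniqueness.  We need no four-form, no representation theory and no
division into cases by dimension.

Several ingredients come from earlier work.  The use of the two-form
structure equation, and of the splitting along the quaternionic span
of the symmetry, follows the eight-dimensional argument
in~\cite[\S4.2]{MS}, where the horizontal part of our connection also
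appears.  Working on the circle bundle follows~\cite{DV}, which
contains the connection and its curvature for the data that solve the
problem.  An equation of the same shape as our error term occurs for
tri-holomorphic symmetries in Swann~\cite[\S5]{Swann:mod}.  Our
contribution is the identity for arbitrary data,
Proposition~\ref{prop:identity}, and the uniform deduction of
uniqueness from it in \S\ref{sec:unique}.

\section{Rotating symmetries and their twists}

Let $(M,g,I,J,K)$ be a connected hyperK\"ahler manifold of any
signature, with $IJ=K$ and $\omega_A=g(A\cdot,\cdot)$.  Throughout,
$(A,B,C)$ denotes a cyclic permutation of $(I,J,K)$.  Let $X$ be a
\emph{rotating} vector field:
\[
  L_Xg=0,\qquad L_XI=0,\qquad L_XJ=K.
\]
We say that $X$ is \emph{non-null} if $\nX=g(X,X)$ is non-zero on a
dense set.  (Remark~\ref{rem:null} shows that this always holds.)  Put
$\alpha_0=g(X,\cdot)$ and $\alpha_A=X\hook\omega_A$, and abbreviate
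$\alpha_B\wedge\alpha_C$ to $\alpha_{BC}$, etc.  Cartan's formula
gives
\begin{equation}\label{eq:dalpha}
  d\alpha_I=0,\qquad d\alpha_J=\omega_K,\qquad d\alpha_K=-\omega_J.
\end{equation}
A \emph{moment map} is a function $\mu$ with $d\mu=\alpha_I$.

An \emph{elementary deformation} of $g$ is a non-degenerate metric
\[
  g_N=fg+h\,(\alpha_0^2+\alpha_I^2+\alpha_J^2+\alpha_K^2),
\]
where $f$ and $h$ are $X$-invariant functions.  Its Hermitian forms
are
\begin{equation}\label{eq:omegaN}
  g_N(A\cdot,\cdot)=f\omega_A+h(\alpha_{0A}+\alpha_{BC}).
\end{equation}
The coefficient of $h$ in $g_N$ has rank at most four, and
$X\hook g_N=(f+h\nX)\alpha_0$.  So for $\dim M\geqslant8$,
non-degeneracy implies that $f$ and $f+h\nX$ have no zeros.

To twist, take a principal circle bundle $P\to M$ with generator~$Y$,
connection form~$\theta$ and curvature $d\theta=F$, together with a
nowhere zero function $a$ on $M$ such that $da=-X\hook F$.  We regard
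forms on $M$ as forms on $P$, and identify vectors on $M$ with their
horizontal lifts.  The \emph{twist} is the quotient $W$ of $P$ by the
vector field $X'=X+aY$.  At each point of $P$, the space $\ker\theta$
projects isomorphically to the tangent spaces of both $M$ and~$W$.
Since $X'$ preserves $\theta$, $g_N$ and the span of $I,J,K$, we obtain
on $W$ a metric and a rank three bundle $\mathcal Q$ of skew
endomorphisms.  Our arguments are local on $W$, so if the quotient is
singular, $W$ may be read as a local leaf space of~$X'$.

In dimensions at least eight, $W$ is \emph{quaternionic K\"ahler} if
its Levi-Civita connection preserves~$\mathcal Q$.  We call the twist
\emph{trivial} if $h=0$, $F=0$ and $f$, $a$ are constant.  In that case
$W$ is locally just $M$ with its metric multiplied by a constant.

\begin{theorem}[Macia and Swann]\label{thm:main}
  Let $X$ be a non-null rotating vector field on a connected
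  hyperK\"ahler manifold of dimension at least eight.  A non-trivial
  twist of an elementary deformation $g_N$ is quaternionic K\"ahler if
  and only if
  \begin{equation}\label{eq:data}
    \begin{gathered}
      F=k(d\alpha_0+\omega_I),\qquad a=k(\nX-\mu+c),\\
      f=\frac{b}{\mu-c},\qquad h=-\frac{b}{(\mu-c)^2}
    \end{gathered}
  \end{equation}
  for a moment map $\mu$ and constants $c$, $k\ne0$ and $b\ne0$.
\end{theorem}

The trivial twist is likewise set aside in~\cite{MS}, at the end of
the proof there.  Note that \eqref{eq:data} is consistent with
$da=-X\hook F$, because $X\hook d\alpha_0=-d\nX$.  The existence of
$\mu$ is part of the conclusion.

\section{The structure equation on the twist bundle}

This section applies in every dimension, provided $f$ and $f+h\nX$
have no zeros.  On $P$ define
\begin{equation}\label{eq:chi}
  r=\frac hf,\qquad
  \zeta=r\alpha_0-\frac{1+r\nX}{a}\,\theta,\qquad
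  \chi_A=\omega_A+\zeta\wedge\alpha_A+r\alpha_{BC}.
\end{equation}
On $\ker\theta$, the form $f\chi_A$ agrees with~\eqref{eq:omegaN}.
Also $\zeta(X')=-1$, so $X'\hook\chi_A=0$.  Hence at each point of $P$
the triple $f\chi=(f\chi_I,f\chi_J,f\chi_K)$ is the pull-back of a
triple of Hermitian forms of~$W$.  For triples of forms we write
\[
  (\sigma\times\chi)_A=\sigma_B\wedge\chi_C-\sigma_C\wedge\chi_B.
\]

\subsection{The quaternionic K\"ahler condition}

The following criterion is standard, see~\cite{Swann:MathAnn}.  We
include a proof, which is Hitchin's lemma~\cite{Hitchin:SD} applied at
a single point.

\begin{lemma}\label{lem:criterion}
  The bundle $\mathcal Q$ is parallel if and only if, locally on $P$,
  there is a triple $\sigma$ of one-forms with
  \begin{equation}\label{eq:structure}
    d(f\chi)+\sigma\times f\chi=0.
  \end{equation}
\end{lemma}

\begin{proof}
  An equation of this form is preserved by pull-backs.  It is also
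  preserved when the triple is rotated by an $\SO(3)$-valued function,
  with $\sigma$ transforming as a connection.  A local section of
  $P\to W$ pulls $f\chi$ back to a local triple $\eta$ of Hermitian
  forms on $W$, and $f\chi$ is a rotation of the pull-back of~$\eta$.
  So we may consider $d\eta+\sigma\times\eta=0$ on $W$ instead.

  If $\mathcal Q$ is parallel, then
  $\nabla_U\eta+\sigma(U)\times\eta=0$ for some $\sigma$ and all $U$,
  and skew-symmetrising gives the equation.  Conversely, suppose the
  equation holds and fix $y\in W$.  Rotate $\eta$ so that $\sigma$
  vanishes at~$y$; then $d\eta=0$ at~$y$.  The kernel of
  $\Phi=\eta_J+i\eta_K$ consists of the $(0,1)$-vectors for~$I$, and
  for two such vector fields
  $\Phi([U,V],\cdot)=-d\Phi(U,V,\cdot)$.  Thus the Nijenhuis tensor of
  $I$ vanishes at~$y$.  For any almost Hermitian structure,
  $\nabla I$ is a linear expression in $d\eta_I$ and the Nijenhuis
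  tensor \cite[Ch.~IX, Proposition~4.2]{KN}, so $\nabla I=0$ at~$y$.
  The same holds for $J$ and~$K$.  Hence
  $\nabla_U\eta+\sigma(U)\times\eta=0$ at $y$, and this condition is
  unchanged by rotations.
\end{proof}

\subsection{The main identity}

Our candidate for the connection is
\[
  \sigma^0=(-\zeta,\,-r\alpha_K,\,r\alpha_J),
\]
and the three forms that measure its failure are
\[
  \psi=\frac{df}f-r\alpha_I,\qquad
  \rho=dr-r^2\alpha_I,\qquad
  H=d\zeta+r(\omega_I+\zeta\wedge\alpha_I).
\]

\begin{proposition}\label{prop:identity}
  For all $f$, $h$, $F$ and $a$ we have
  \begin{equation}\label{eq:identity}
    \frac1f\bigl(d(f\chi)+\sigma^0\times f\chi\bigr)_A
    =\psi\wedge\chi_A+H\wedge\alpha_A+\rho\wedge\alpha_{BC}.
  \end{equation}
\end{proposition}

\begin{proof}
  After cancelling $f^{-1}df\wedge\chi_A$, the claim is that
  \begin{equation}\label{eq:claim}
    d\chi_A+r\alpha_I\wedge\chi_A+(\sigma^0\times\chi)_A
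    =H\wedge\alpha_A+\rho\wedge\alpha_{BC}.
  \end{equation}
  For $A=I$, use \eqref{eq:dalpha} and add the three equations
  \begin{align*}
    d\chi_I&=d\zeta\wedge\alpha_I+dr\wedge\alpha_{JK}
      +r(\alpha_J\wedge\omega_J+\alpha_K\wedge\omega_K),\\
    r\alpha_I\wedge\chi_I&=r\omega_I\wedge\alpha_I+r^2\alpha_{IJK},\\
    (\sigma^0\times\chi)_I
      &=-r(\alpha_J\wedge\omega_J+\alpha_K\wedge\omega_K)
      -2r^2\alpha_{IJK}.
  \end{align*}
  We treat $J$ and $K$ together.  Put $\beta=\alpha_J+i\alpha_K$ and
  $\kappa=r\alpha_I-i\zeta$.  By~\eqref{eq:dalpha},
  \begin{equation}\label{eq:chiplus}
    \chi_+:=\chi_J+i\chi_K=i(d\beta+\kappa\wedge\beta),
  \end{equation}
  so $d\chi_++\kappa\wedge\chi_+=i\,d\kappa\wedge\beta$.  The
  corresponding component of $\sigma^0\times\chi$ is
  $-i\zeta\wedge\chi_++r\chi_I\wedge\beta$.  The left-hand side
  of~\eqref{eq:claim} therefore becomes
  \[
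    (i\,d\kappa+r\chi_I)\wedge\beta
    =H\wedge\beta+i\,dr\wedge\alpha_I\wedge\beta
    =H\wedge\beta+\rho\wedge(\alpha_{KI}+i\alpha_{IJ}).\qedhere
  \]
\end{proof}

To interpret the three forms, put $w=h/f^2$.  The equation $\psi=0$
says that $d(1/f)=-w\alpha_I$.  When it holds, the product rule gives
\begin{equation}\label{eq:reduced}
  \rho=f\,dw,\qquad H=f\bigl(d(\zeta/f)+w\omega_I\bigr).
\end{equation}

\begin{lemma}\label{lem:data}
  The forms $\psi$, $\rho$ and $H$ all vanish if and only if the twist
  is trivial or is given by~\eqref{eq:data}.
\end{lemma}

\begin{proof}
  Write $\zeta/f=w\alpha_0-t\theta$, where $t=(1/f+w\nX)/a$ has no
  zeros.  By~\eqref{eq:reduced}, the three forms vanish exactly when
  $w$ is constant and
  \[
    d(1/f)=-w\alpha_I,\qquad
    w(d\alpha_0+\omega_I)=dt\wedge\theta+tF.
  \]
  Contraction with $Y$ splits the last equation into $dt=0$ and
  $tF=w(d\alpha_0+\omega_I)$.  For $w=0$ these conditions describe the
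  trivial twist.  For $w\ne0$, put $b=-1/w$ and $k=w/t$.  The
  conditions then say that $b/f$ is a moment map, which we write as
  $\mu-c$, and that $h=-f^2/b$, $F=k(d\alpha_0+\omega_I)$ and
  $a=k(\nX-b/f)$.  This is~\eqref{eq:data}.
\end{proof}

For the data \eqref{eq:data}, the right-hand side of
\eqref{eq:identity} is thus zero, and $\mathcal Q$ is parallel by
Lemma~\ref{lem:criterion}.  This proves the existence half of
Theorem~\ref{thm:main}.

\section{Uniqueness}\label{sec:unique}

Suppose that $\dim M\geqslant8$ and that $W$ is quaternionic K\"ahler.
Write a local solution of \eqref{eq:structure} as
$\sigma=\sigma^0+\tau$.  Proposition~\ref{prop:identity} gives
\begin{equation}\label{eq:star}
  \psi\wedge\chi_A+\tau_B\wedge\chi_C-\tau_C\wedge\chi_B
  +H\wedge\alpha_A+\rho\wedge\alpha_{BC}=0.
\end{equation}
By Lemma~\ref{lem:data}, it remains to show that $\psi$, $\rho$ and
$H$ vanish.  By continuity, we may work on the dense open set where
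$\nX\ne0$.  There $TP=L\oplus E$, where $L$ is spanned by
$Y,X,IX,JX,KX$ and $E$ is the horizontal lift of
$\langle X,IX,JX,KX\rangle^\perp$.  The forms $\zeta$ and $\alpha_A$
vanish on~$E$, and $\chi_A(L,E)=0$.  As $\dim E\geqslant4$, the
restrictions $\chi_A|_E=\omega_A|_E$ are non-degenerate and linearly
independent.

\begin{lemma}
  We have $\tau=0$ and $\psi=0$.
\end{lemma}

\begin{proof}
  Let $Z$ be one of $Y,X,BX,CX$, so that $\alpha_A(Z)=0$.  Contract
  \eqref{eq:star} with $Z$ and restrict to~$E$.  The terms in $H$ and
  $\rho$ drop out, leaving
  \[
    \psi(Z)\,\omega_A+\tau_B(Z)\,\omega_C-\tau_C(Z)\,\omega_B=0
    \quad\text{on }E.
  \]
  So $\psi$, $\tau_B$ and $\tau_C$ vanish on $Y,X,BX,CX$.  Letting $A$
  vary, we see that $\psi$ and $\tau$ vanish on~$L$.

  Next evaluate \eqref{eq:star} on $(U,X,CX)$ with $U\in E$.  Both
  $\alpha_A$ and $\alpha_B$ vanish on all three vectors, and
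  $\chi_A(X,CX)=\chi_B(X,CX)=0$.  What remains is
  \[
    0=\tau_B(U)\,\chi_C(X,CX)=\tau_B(U)\,\nX(1+r\nX).
  \]
  Hence $\tau=0$.  Finally, \eqref{eq:star} restricted to $E$ reads
  $\psi\wedge\omega_A=0$.  Since $\dim E\geqslant4$, the form $\psi$
  vanishes on $E$ too.
\end{proof}

\begin{lemma}
  We have $\rho=0$ and $H=0$.
\end{lemma}

\begin{proof}
  Since $\psi=0$, we may use~\eqref{eq:reduced}.  Differentiating
  $d(1/f)=-w\alpha_I$ shows that $dw$, and so $\rho$, is a multiple
  of~$\alpha_I$.  Equation~\eqref{eq:star} for $A=J,K$ now reads
  $H\wedge\alpha_J=0=H\wedge\alpha_K$, so $H$ is a multiple
  of~$\alpha_{JK}$.  Consequently
  \[
    dw\wedge\omega_I=d(H/f)
  \]
  lies in the algebraic ideal generated by $\alpha_J$ and~$\alpha_K$.
  Contracting with $IX$ and restricting to $E$ gives $dw(IX)=0$.  As
  $\alpha_I(IX)\ne0$, we get $dw=0$, that is, $\rho=0$.  Then
  \eqref{eq:star} for $A=I$ reads $H\wedge\alpha_I=0$, which forces
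  $H=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Dimension four and null vectors}

We close with two complements, neither of which was used above.  The
first recovers \cite[Corollary~4.2]{MS}.  In dimension four,
quaternionic K\"ahler means Einstein with vanishing Weyl curvature on
$\mathcal Q\cong\Lambda^2_+$.

\begin{corollary}
  In every dimension, when $g_N$ is non-degenerate the data
  \eqref{eq:data} give a quaternionic K\"ahler twist, and $\mathcal Q$
  is not flat.
\end{corollary}

\begin{proof}
  The proof of Lemma~\ref{lem:criterion} shows that $\sigma^0$ is the
  pull-back of the Levi-Civita connection on~$\mathcal Q$.  Its
  curvature $\Omega_A=d\sigma^0_A+\sigma^0_B\wedge\sigma^0_C$ is found
  from \eqref{eq:chi} and \eqref{eq:chiplus} to be
  \[
    \Omega_I=r\chi_I-H,\qquad
    \Omega_J+i\Omega_K=r\chi_++i\rho\wedge\beta.
  \]
  For the data \eqref{eq:data} this gives $\Omega=-b^{-1}f\chi\ne0$.
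  In dimension four, the curvature of $\Lambda^2_+$ is therefore a
  constant multiple of the inclusion $\Lambda^2_+\to\Lambda^2$.  By the
  block decomposition of the curvature
  operator~\cite[Ch.~1 and~13]{Besse}, the trace-free Ricci tensor and
  the self-dual Weyl tensor vanish.
\end{proof}

\begin{remark}\label{rem:null}
  Every rotating vector field is non-null, so that hypothesis may be
  omitted from Theorem~\ref{thm:main}.  Suppose that $\nX=0$ on a
  non-empty open set, and put $S=\nabla X$.  As $S$ is skew, $SX=0$
  there.  Differentiating, and using $\nabla_US=R(U,X)$ for a Killing
  field, we get $R(U,X)X=-S^2U$.  The rotating condition says that
  $[I,S]=0$, $[J,S]=K$ and $[K,S]=-J$.  Hence $SIX=0$, $SJX=-KX$ and
  $SKX=JX$, and so
  \[
    R(IX,X)X=0,\qquad R(JX,X)X=JX,\qquad R(KX,X)X=KX.
  \]
  The curvature commutes with $I,J,K$ and is of type $(1,1)$ for $I$,
  so $R(IX,JX)=R(KX,X)$.  The Bianchi identity now gives
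  \[
    0=R(IX,JX)X+R(JX,X)IX+R(X,IX)JX=2KX.
  \]
  Thus $X$ vanishes on the open set, contradicting
  $d\alpha_J=\omega_K$.
\end{remark}

\end{document}
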